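# Self-similar cosmological solutions with dark energy: proof of the classification, the critical solutions and the largest black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify analytically, for every $0<\gamma<2/3$, the spherically symmetric self-similar solutions with equation of state $p=(\gamma-1)\mu$ that are asymptotically Friedmann at large distances. The earlier classification was numerical and confined to $\gamma=1/3$. We prove that naked singularities, black holes, wormholes and white holes all exist, and that each class fills a single interval of the parameter. We also determine the two critical solutions. The one between black holes and wormholes, previously taken to be a black hole with a degenerate trapping horizon, has no trapping horizon and approaches the Kantowski-Sachs universe. The one between wormholes and white holes has a constant-velocity asymptote, a possibility that had been rejected. The supremum of the black hole radius is found to within a factor $\sqrt2$ for all $\gamma$. In units of the Hubble radius it tends to $1/\sqrt3$ as $\gamma\to0$ and diverges as $[3(2-3\gamma)]^{-1/2}$ as $\gamma\to2/3$.

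## I. Introduction

A black hole in an expanding universe accretes from a medium whose density is falling, and it is not obvious whether it can keep pace with the cosmological horizon. A Newtonian estimate by Zel'dovich and Novikov [1] suggested that it can. Carr and Hawking [2] showed that no self-similar solution describes such growth in an exact radiation-dominated Friedmann background. Similar negative results followed for other positive-pressure fluids and for scalar fields [3,4].

Dark energy, by which we mean a perfect fluid with $p=(\gamma-1)\mu$ and $0<\gamma<2/3$, behaves differently. Nusser [5] and Harada, Maeda and Carr [6] found a family of self-similar solutions that approach the flat Friedmann model without a solid angle deficit. It is labeled by the amplitude $A_0$ of the density perturbation at large distances. Maeda, Harada and Carr [7] integrated this family numerically for $\gamma=1/3$. They found naked singularities for $A_0>0$ and, as $A_0$ decreases from zero, black holes, wormholes and white holes. The last three classes were separated by two values $\alpha_1$ and $\alpha_3$. The later discussions in Refs. [8,9] rest on these integrations, and we know of no proof of this picture for any $\gamma$.

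Both critical values raise questions. Reference [7] left the solution at $\alpha_3$ undetermined and argued that its natural candidate, a solution with a constant-velocity asymptote, is impossible. The solution at $\alpha_1$ was described as a black hole whose two trapping horizons have merged [7,9]. The largest black hole was found to measure $0.70$ Hubble radii, but the dependence of this number on $\gamma$ was not determined.

In this paper we obtain the following results for all $0<\gamma<2/3$.

1. All the classes exist and occur in the order found in Ref. [7]. Each critical value is unique, and there are no other solutions in the family (Theorem 1 and Table I).
2. The solution at $\alpha_1$ is not a black hole. It joins the Friedmann universe to a Kantowski-Sachs cylinder. No member of the family has a degenerate trapping horizon.
3. The solution at $\alpha_3$ does have the constant-velocity asymptote.
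4. The supremum of the black hole radius obeys explicit two-sided bounds, and we find its exact leading behavior at both ends of the range of $\gamma$ (Theorem 2). It exceeds the Hubble radius when $\gamma$ is close enough to $2/3$.

Writing the self-similar equations as a three-dimensional dynamical system is a standard technique [10]. The continuation of solutions through infinite values of the similarity variable is due to Refs. [6,7], and our comparison arguments are of the Kamke-Müller type [11]. The new ingredient is a choice of variables in which the equations preserve an ordering of the solutions. No numerical integration is used.

Section II analyzes the field equations and ends with the classification. Section III derives the horizons and causal properties of each class and bounds the black hole radius. Section IV summarizes the results.

## II. Analytical results

### A. Basic equations

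In comoving coordinates the metric is

$$ds^2=-e^{2\Phi(z)}dt^2+e^{2\Psi(z)}dr^2+R^2d\Omega^2,\qquad R=rS(z),\quad z=r/t .$$

The density and the Misner-Sharp mass are given by $8\pi G\mu=W(z)/r^2$ and $2Gm=rM(z)$. A prime denotes $d/d\ln|z|$. We use the constants

$$k=1-\gamma,\qquad n=\frac2\gamma,\qquad q=\frac n3,\qquad \beta=\frac1{n-1},$$

which satisfy $k>1/3$, $q>1$, $kn=n-2$ and $(1+k)\beta=\gamma$. Let

$$a=\frac{te^{\Phi}}R,\quad b=\frac{re^{\Psi}}R,\quad U=e^{-\Phi}R_{,t},\quad \Gamma=e^{-\Psi}R_{,r}.$$

Our basic variables are

$$x=-\frac{S'}S=aU,\qquad Z=4\pi G\gamma\mu a^2R^2>0,\qquad V=\frac ba .$$

Surfaces of constant $z$ are timelike for $|V|<1$ and spacelike for $|V|>1$. Those with $|V|=1$ are the similarity horizons. We abbreviate

$$y=1-x=b\Gamma,\quad \sigma=\frac{V^2}{k+V^2},\quad E=n-2x-Z,\quad D=n-1-2x .$$

The field equations, Eqs. (2.18)-(2.29) of Ref. [6], read

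$$\frac{W'}W=2+\frac\gamma k\Phi'=\gamma(2x-\Psi'),\qquad x'=x\Phi'-y\Psi'-xy,$$

$$(V^2+k)\frac{W'}{\gamma W}=(Z+2x)V^2+kn,\qquad \frac MS=WS^2(1-\gamma x)=1+U^2-\Gamma^2 .$$

They give $\Phi'=-k\sigma E$ and $\Psi'=\sigma E+2x-n$, and hence

$$\begin{aligned}
Z'&=-(1+k)\sigma EZ,\\
x'&=3(x-1)(x-q)-\sigma E(1-\gamma x),\\
V'&=[-D+(1+k)\sigma E]\,V .
\end{aligned}\tag{2.1}$$

The remaining constraint determines $K\equiv a^2$:

$$K=nZ(1-\gamma x)-x^2+\frac{y^2}{V^2},\qquad K'=-2(k\sigma E+y)K .\tag{2.2}$$

The second relation follows from the first and Eq. (2.1), so the sign of $K$ is preserved. Every solution of Eq. (2.1) with $K>0$ yields a spacetime by quadratures. In it,

$$\frac{2Gm}R=\frac{nZ(1-\gamma x)}K,\qquad \Big(\ln\frac R{|t|}\Big)'=y,\qquad \Big(\ln\Big|\frac mt\Big|\Big)'=\frac y{1-\gamma x}.\tag{2.3}$$

The flat Friedmann solution is $x=Z=q$. The Kantowski-Sachs solution is $x=1$, $Z=n-2$.

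Two combinations are central to what follows:

$$N=ZV,\qquad Q=Z^\beta(1-\gamma x).$$

The second is proportional to $mt^2/R^3$, the scaled mean density. Their derivatives do not contain $\sigma$:

$$N'=-DN,\qquad Q'=-3\gamma Z^\beta(x-1)(x-q).\tag{2.4}$$

Where $D>0$ we may therefore use $T=-\ln|N|$ as the independent variable, with $d/dT=D^{-1}d/d\ln|z|$ and $\sigma=(1+kZ^2e^{2T})^{-1}$. We shall also need

$$E'=-6(x-1)(x-q)+\sigma E\,[2(1-\gamma x)+(1+k)Z],\tag{2.5}$$

$$(\ln|V|)'=1-Z\quad\text{wherever } |V|=1 .\tag{2.6}$$

### B. The asymptotically Friedmann family

Large distances correspond to $z\to0^+$. We adopt the gauge of Ref. [7], in which $e^\Phi\to1$ and $Vz^{q-1}\to1$ there. Then $e^{2\Phi}=(Z/q)^{1-\beta}$, and the background Hubble radius is $t/q$. The family is defined in Refs. [6,7] by $W/W_{\rm F}\approx1+A_0z^{n-1}$ and $S/S_{\rm F}\approx1-A_0z^{n-1}/(6\gamma)$, where F denotes the Friedmann values. For $u=(Z-q,\,x-q)$ this means

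$$u\approx c\,e^{\nu T}(4,1)\quad(T\to-\infty),\qquad \nu=\frac{3q-1}{q-1}>3,\quad c=\tfrac14(n-1)q^{\nu+1}A_0 .\tag{2.7}$$

**Lemma 1.** *For each $A_0$ exactly one solution satisfies Eq. (2.7). It depends continuously on $A_0$ and has $K>0$. There are constants $\delta,C>0$, independent of $A_0$, such that*

$$|u-ce^{\nu T}(4,1)|\le C|c|e^{\nu T}\big(e^{2T}+|c|e^{\nu T}\big)\quad\text{when}\quad e^{2T}+|c|e^{\nu T}\le\delta .$$

*Proof.* Equation (2.1) has the form $du/dT=Lu+f(u,e^{2T})$, where $f$ is analytic, $|f|\le C|u|(|u|+e^{2T})$, and

$$L=\frac1{q-1}\begin{pmatrix}2q-\frac23&4q-\frac43\\[2pt] \frac13&3q-\frac73\end{pmatrix}.$$

The eigenvalues of $L$ are $2$ and $\nu$, and $(4,1)$ belongs to $\nu$. The solutions satisfying Eq. (2.7) are therefore those of

$$u(T)=ce^{\nu T}(4,1)+\int_{-\infty}^Te^{L(T-s)}f(u(s),e^{2s})\,ds$$

with $u=O(e^{\nu T})$. Since $|e^{Ls}|\le Ce^{\nu s}$ for $s\ge0$, the right-hand side is a contraction of the ball of radius $5|c|$ in the norm $\sup e^{-\nu T}|u|$, on the stated range of $T$, if $\delta$ is small. This gives existence, uniqueness, continuity and the estimate. Finally, $K=y^2/V^2+O(e^{\nu T})$, and the first term is positive and of order $e^{2T}$. ∎

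The last formula also gives $\Gamma\to-1$, so there is no solid angle deficit. The sign reflects the fact that $r$ increases inward.

### C. Underdense solutions and their continuation

We give two forms of Eq. (2.1) that are analytic at $N=0$. With $x=1+N\chi$,

$$D\frac{d\ln Z}{dN}=\frac{(1+k)NE}{kZ^2+N^2},\qquad D\frac{d\chi}{dN}=\frac{E(1-\gamma x)}{kZ^2+N^2}-\chi^2 .\tag{2.8}$$

With $x=N\omega$ and $Z=N^2\zeta$, so that $\sigma=(1+k\zeta^2N^2)^{-1}$,

$$\begin{aligned}
D\frac{d\ln\zeta}{dN}&=2\gamma\omega-(1+k)N\zeta(1+k\zeta\sigma E),\\
D\frac{d\omega}{dN}&=(2\gamma-1)\omega^2-(1-\gamma x)\zeta(1+k\zeta\sigma E).
\end{aligned}\tag{2.9}$$

We also define

$$V_c=\frac{k+\sqrt{k^2+k(n-1)(n-3)}}{n-1},\tag{2.10}$$

the positive root of $P(V)=(n-1)V^2-2kV-k(n-3)$. Since $P(1)=1+k>0$, we have $V_c<1$.

**Lemma 2.** *Let $A_0<0$. The solution exists for all real $T$, with $0<x<q$, $E>0$ and $Z$ decreasing from $q$. The function $x$ decreases while $x\ge1$, and it crosses $1$ at most once, transversally. As $T\to\infty$, that is $z\to\infty$, exactly one of the following holds:*

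- **(K)** *$Z\to Z_0>0$ and $\chi\to\chi_0$;*
- **(C)** *$Z\to0$, $V\to V_c$ and $x\to1/(1+V_c)$;*
- **(S)** *$\zeta\to\zeta_0>0$ and $\omega\to\omega_0>0$.*

*If $x$ never reaches $1$, case (K) holds. Cases (K) and (S) occur on open sets of $A_0$, and $Z_0,\chi_0$ are continuous in $A_0$.*

*Proof.* The inequalities hold for very negative $T$ by Eq. (2.7). While $E>0$, $Z$ decreases, and $x'<0$ on $1\le x\le q$. At $x=0$ we have $x'=n-\sigma E>0$. The function $E$ cannot reach zero for $1<x<q$, because Eq. (2.5) would give $E'>0$ there. For $x\le1$ we have $E>n-2-q>0$. Thus the inequalities persist and $D>q-1$. The derivatives of $x$ and $\ln Z$ are bounded, so the solution is global. If $x>1$ throughout, then $Q$ increases and $Z$ has a positive limit.

Suppose $Z\to Z_0>0$. Then $\sigma=O(N^2)$ and

$$\frac{dx}{dT}=\frac{3(x-1)(x-q)}D+O(e^{-2T}).$$

If $x>1$ throughout, its limit must therefore be $1$. Otherwise $dy/dT\le-y+O(e^{-2T})$ eventually, with $y>0$, and again $x\to1$. By Eq. (2.8),

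$$\frac{d\chi}{dT}=\frac{x-1}{D}\,\chi+O(e^{-T}).$$

Hence $\chi=O(e^{T/2})$, so $x-1=N\chi$ is integrable and $\chi$ converges. This is case (K).

Suppose $Z\to0$. Eventually $y>0$, so $(\ln K)'\le(1-\beta)(\ln Z)'$ and $K\to0$. Equation (2.2) gives $x-y/V\to0$, and hence $x-1/(1+V)\to0$. Substitution in Eq. (2.1) yields

$$(\ln V)'=\frac{P(V)}{k+V^2}+o(1).$$

The fraction is negative below $V_c$, positive above it, and bounded away from zero outside any neighborhood of $V_c$. So either $V\to V_c$, or $V$ tends exponentially to $0$ or to $\infty$. The limit $0$ would make $\sigma$ integrable, which contradicts $Z\to0$.

If $V\to\infty$, then $x\to0$ and $d\ln Z/dT\to-2$. Since $K>0$ implies $x^2<nZ+V^{-2}$, the quantities $x$, $Z$ and $1-\sigma$ all decay exponentially. So does $d\ln\zeta/dT=2-(1+k)\sigma E/D$, and therefore $\zeta\to\zeta_0>0$. The same inequality then bounds $\omega$, and Eq. (2.9) gives a limit $\omega_0\ge0$. If $\omega_0$ vanished, we would have $d\omega/dN<0$ at $N=0$, contradicting $x>0$ for $N>0$. This is case (S).

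Openness and continuity follow from continuous dependence for Eqs. (2.8) and (2.9). ∎

Cases (K) and (S) are the quasi-Kantowski-Sachs and quasi-static asymptotes of Ref. [6]. In both, the spacetime continues analytically to $N<0$. To see this, put $d\lambda=ab\,d\ln|z|=-K\,dN/(DZ)$ and write the metric as

$$\frac{ds^2}{R^2}=-(a\,d\ln R-\Gamma\,d\lambda)^2+(b\,d\ln R+U\,d\lambda)^2+d\Omega^2 .\tag{2.11}$$

This is nondegenerate because $aU+b\Gamma=1$. We have $d\ln K/dN=2(k\sigma E+y)/(ND)$, with the following consequences.

- In case (K), $a$ is analytic and positive, $b=aN/Z$ changes sign, and $\Gamma=-Z\chi/a$.
- In case (S), $a/N$ is analytic and positive. So $a$ changes sign, while $b$, $U$ and $\Gamma$ are analytic and positive at $N=0$.

In both cases $K/Z$ is analytic and positive, so the metric and the density are analytic.

We call $N>0$ the *first branch* and $N<0$ the *second branch*. The coordinate $\lambda$ increases along both. The second branch again solves Eq. (2.1), but it is traversed with $|z|$ decreasing. On it we use a dot for $-d/d\ln|z|$. It begins with $E>0$, and by Eq. (2.5) $E$ stays positive as long as $x<1$.

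### D. Comparison of solutions

For $x\le1$ the equations can be written

$$\frac{d\ln Q}{dT}=-\gamma F(x),\qquad \frac{dx}{dT}=(1-\gamma x)\Big[F(x)-\frac{\sigma E}D\Big],\tag{2.12}$$

where

$$F(x)=3\,\frac{1-x}{n-1-2x}\;\frac{q-x}{1-\gamma x}.$$

Both fractions are nonnegative and strictly decreasing for $x\le1$, so $F$ is strictly decreasing there. In addition, where $E>0$,

$$\sigma E=\frac{n-2x-Z}{1+kZ^2e^{2T}}\quad\text{is strictly decreasing in } Z \text{ and in } T.\tag{2.13}$$

**Lemma 3.** *Compare two solutions at equal $T$, while both have $x\le1$ and $E>0$.*

*(i) As $T$ increases, the inequalities $Q_2>Q_1$, $x_2>x_1$ persist and $Q_2/Q_1$ increases.*

*(ii) As $T$ decreases, the inequalities $Q_2>Q_1$, $x_2<x_1$ persist and $Q_2/Q_1$ increases.*

*Proof.* While the inequality for $x$ holds, $Q_2/Q_1$ grows because $F$ is decreasing. At a first point with $x_1=x_2$ we would therefore have $Z_2>Z_1$. Equations (2.12) and (2.13) then give $d(x_2-x_1)/dT>0$. In both cases this contradicts the side from which $x_2-x_1$ reached zero. ∎

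**Lemma 4.** *Let solutions 1 and 2 have $A_0^{(1)}<A_0^{(2)}<0$. On the first branch, $x_2>x_1$ and $Z_2>Z_1$ at every $T$, and $\liminf_{T\to\infty}Z_2/Z_1>1$. Among solutions in case (K), both $Z_0$ and $\chi_0$ increase strictly with $A_0$.*

*Proof.* By Lemma 2, each solution passes monotonically through the whole interval $1<x<q$. There we use $\eta=q-x$ as the independent variable:

$$\frac{d\ln Z}{d\eta}=-\frac{(1+k)\sigma E}{3(x-1)\eta+(1-\gamma x)\sigma E},\qquad \frac{dT}{d\eta}=\frac{D}{3(x-1)\eta+(1-\gamma x)\sigma E}.$$

Both right-hand sides decrease with $\sigma E$, so by Eq. (2.13) they increase with $Z$ and with $T$. Hence, once $\Delta=\ln(Z_2/Z_1)$ and $T_2-T_1$ are positive at equal $\eta$, both keep increasing.

As $\eta\to0$, Eq. (2.7) gives $T_2-T_1\to\nu^{-1}\ln(c_1/c_2)>0$ and $\Delta=o(\eta)$. The mean value theorem then gives $d\Delta/d\eta>g(\eta)\Delta$ for small $\eta$, where $g$ is the derivative of the first right-hand side with respect to $\ln Z$ at an intermediate point. Using $\sigma E\approx6\eta$, we find

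$$\eta g\to\frac{3(1+k)q(q-1)}{(3q-1)^2}=\frac2\nu<1 .$$

So $\Delta\exp(-\int g\,d\eta)$ is increasing and tends to zero as $\eta\to0$. This proves $\Delta>0$. Both differences are therefore positive and increasing up to $x=1$.

Now compare at equal $T$. If $x_2(T)>1$, solution 1 reached that value of $x$ earlier and with smaller $Z$. Hence $x_1<x_2$ and $Z_2/Z_1>e^\Delta$.

If solution 2 crosses $x=1$, solution 1 crossed earlier with smaller $Q$, and $Q_1$ has decreased since. Lemma 3(i) applies from the crossing of solution 2 onward. It gives $x_2>x_1$ and $Z_2/Z_1>(Q_2/Q_1)^{1/\beta}$, and the last quantity is increasing and exceeds $1$. This proves the first assertion.

In case (K) it follows that $Z_0$ is strictly increasing and that $\chi_2>\chi_1$ for $N>0$. At $N=0$, Eq. (2.8) gives

$$(n-3)\frac{d\chi}{dN}=\frac{n-2-Z_0}{Z_0^2}-\chi_0^2 .\tag{2.14}$$

If the two values of $\chi_0$ were equal, this derivative would be smaller for solution 2, contradicting $\chi_2>\chi_1$. ∎

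### E. End states

**Lemma 5.** *(i) If $A_0>0$, then $x>q$ and $Z>q$ throughout, and $x\to+\infty$ at a finite $z$.*

*(ii) If a second branch has $x\le0$ and $E>0$ at some point, then $x$ decreases from there on and tends to $-\infty$ at a finite nonzero $z$.*

*In both cases $\int x\,d\ln|z|$ diverges.*

*Proof.* (i) The region $x>q$, $E<0$ is invariant by Eqs. (2.1) and (2.5), and $Z$ increases in it. Since $Z'\le(1+k)(N^2/k+2xZ)$, the solution continues as long as $x$ is finite. For $x\le1/\gamma$ we have $x'\ge3(x-1)(x-q)$, so $x$ passes $1/\gamma=3q/2$. Beyond that value, $K>0$ gives

$$nZ(\gamma x-1)V^2<y^2-x^2V^2<y^2(1-V^2).\tag{2.15}$$

Using also $\gamma x-1<\gamma|y|$ and $k>1/3$, we obtain

$$\sigma|E|(\gamma x-1)=\sigma Z(\gamma x-1)+n\sigma(\gamma x-1)^2<\frac\gamma2\,\frac{1+3V^2}{k+V^2}\,y^2<\frac{y^2}q .$$

Since $3(x-q)\ge x$ here, $(1-1/q)(x-1)^2<x'<3x^2$. The lower bound gives the blow-up, and the upper bound gives the divergence of the integral.

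(ii) We have $0<\sigma E<n-2x$, so

$$-(n-1)x+(3-2\gamma)x^2<-\dot x<3(x-1)(x-q).$$

Also $Z$ increases and stays below $n-2x$, so the solution continues as long as $x$ is finite. The conclusions follow as before. ∎

**Lemma 6.** *In case (K) the second branch does exactly one of the following:*

- **(B)** *it reaches $x=0$ without entering $x>1$;*
- **(T)** *it stays in $0<x<1$, and $(x,Z,\sigma)\to(1,n-2,1)$ as $z\to0$;*
- **(W)** *it enters $x>1$ and stays there, and $(x,Z,\sigma)\to(q,q,1)$ as $z\to0$.*

*Cases (B) and (W) occur on open sets of $A_0$, and $\chi_0\le0$ implies (W).*

*Proof.* If $\chi_0\le0$, then $x>1$ for small negative $N$. For $\chi_0=0$ this uses Eq. (2.14). If $\chi_0>0$, the branch starts in $0<x<1$, which it can leave only transversally, through $x=0$ or $x=1$. Openness follows from continuous dependence.

Suppose the branch stays in $0<x<1$. Then $Z$ and $Q$ are increasing and bounded, and $|N|\to\infty$, so $\sigma\to1$. By Eqs. (2.4) and (2.1), $y$ and $E$ are integrable. They have bounded derivatives, so they tend to zero. This is (T).

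Suppose the branch enters $x>1$. It does so with $E>0$, and both $x$ and $Z$ increase in the region $1<x<q$, $E>0$. It cannot meet the invariant line $x=Z=q$. There are three possibilities.

1. It remains in this region.
2. It enters $x>q$, $E>0$. This region is invariant by Eqs. (2.1) and (2.5), and $Z$ increases in it.
3. It enters $x<q$, $E<0$, with $Z<n-2$. This region is invariant by the same equations. In it $Z$ decreases and exceeds $q$, and $x>(n-Z)/2$ stays away from $1$.

In each case $x$ is bounded and eventually bounded away from $1$, and $Z$ is eventually monotone with a positive finite limit. Thus $\sigma|E|$ is integrable. The equation $\dot x=-3(x-1)(x-q)+\sigma E(1-\gamma x)$ then gives $x\to q$, and the equation for $V$ gives $|V|\to\infty$. Finally, $E$ converges and is integrable, so $E\to0$ and $Z\to q$. ∎

**Lemma 7.** *(i) For sufficiently negative $A_0$ we have $Z<1$ at $N=1$, and case (S) holds.*

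*(ii) As $A_0\to0^-$, cases (K) and (B) hold, $Z_0\to q$ and $\chi_0\to\infty$. The second branch reaches $x=0$ at $|N|\le1/\chi_0$.*

*Proof.* (i) Take $\delta$ in Lemma 1 so small that $C\delta\le1$, and define $T_0$ by $|c|e^{\nu T_0}=\delta/2$. Then $T_0\to-\infty$ as $A_0\to-\infty$, and $q-Z\ge\delta$ at $T_0$. Afterward $E>q-Z\ge\delta$, and $\sigma\ge(1+kq^2)^{-1}$ while $N\ge1$. So $\ln Z$ falls at a rate bounded below independently of $A_0$, and $Z<1$ before $T=0$. Hence $V>1$ at $N=1$. By Eq. (2.6), $V$ then stays above $1$, which excludes (K) and (C).

(ii) Below, $C$ denotes constants that depend only on $\gamma$. Fix a large $T_0$. As $A_0\to0^-$, both $Z(T_0)$ and $x(T_0)$ tend to $q$. Since $\sigma Z^2\le N^2/k$, we have $dZ^2/dT\ge-Ce^{-2T}$. So case (K) holds, with $Z_0^2\ge Z(T_0)^2-Ce^{-2T_0}$. Equation (2.8) then gives $d\chi/dT\ge-Ce^{-T}$, and therefore

$$\liminf_{A_0\to0^-}\chi_0\ge(q-1)e^{T_0}-Ce^{-T_0}.$$

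As $T_0$ is arbitrary, $Z_0\to q$ and $\chi_0\to\infty$.

On the second branch, while $0<x<1$, we have $Z\ge Z_0$ and $E(1-\gamma x)<n$. If $\chi_0^2>n/(kZ_0^2)$, Eq. (2.8) shows that $\chi$ increases with $|N|$. Hence $x\le1-|N|\chi_0$ until $x$ vanishes. ∎

### F. Classification

**Theorem 1.** *For every $0<\gamma<2/3$ there are unique numbers $\alpha_3<\alpha_2<\alpha_1<0$ such that the solutions with $A_0<0$ behave as follows:*

- *for $\alpha_1<A_0<0$, case (K) followed by (B);*
- *for $A_0=\alpha_1$, case (K) followed by (T);*
- *for $\alpha_3<A_0<\alpha_1$, case (K) followed by (W), with $\chi_0=0$ exactly at $A_0=\alpha_2$;*
- *for $A_0=\alpha_3$, case (C);*
- *for $A_0<\alpha_3$, case (S), followed by the blow-up of Lemma 5(ii).*

*The solutions with $A_0>0$ end in the blow-up of Lemma 5(i).*

*Proof.* The sets on which (K) and (S) hold are open, disjoint and, by Lemma 7, nonempty. By connectedness, (C) holds for some value $\alpha_3$.

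At equal $T$ we have $V_2/V_1=Z_1/Z_2$. So if solution 1 is in case (K) or (C), Lemma 4 gives $\limsup V_2<V_c$ for any larger negative parameter, and solution 2 is in case (K). It follows that $\alpha_3$ is unique, that (K) holds above it and that (S) holds below it. In case (S) the second branch starts with $x=N\omega<0$, so Lemma 5(ii) applies.

The solution at $\alpha_3$ crosses $x=1$ transversally, and so do its neighbors. By Eq. (2.14), a solution in case (K) crosses $x=1$ on its first branch exactly when $\chi_0<0$. Thus $\chi_0$ is negative just above $\alpha_3$. It is continuous and strictly increasing, and it tends to $\infty$ as $A_0\to0^-$. It therefore has a unique zero $\alpha_2$. Case (W) holds on $(\alpha_3,\alpha_2]$ and, by openness, slightly above $\alpha_2$. Case (B) holds near $0$. By connectedness, (T) holds for some $\alpha_1\in(\alpha_2,0)$.

Now take $\alpha_2<A_0^{(1)}<A_0^{(2)}<0$. By Lemma 4, $Q_2>Q_1$ and $x_2<x_1<1$ for small negative $N$, so Lemma 3(ii) applies. If solution 1 is in case (B), so is solution 2. If solution 1 is in case (T), solution 2 cannot reach $x=1$. Nor can it be in case (T), since $Q_2/Q_1$ would then tend to $1$, whereas it exceeds $1$ and increases. So it is in case (B). Hence $\alpha_1$ is unique, with (B) above it and (W) below it. ∎

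## III. Physical interpretation

### A. Horizons and boundaries

**Trapping horizons.** The two radial null expansions are proportional to $U\pm\Gamma$. Every solution begins in the past trapped sector $U>|\Gamma|$, and $U$ and $\Gamma$ never vanish together. The field equations give

$$\frac{dU}{d\lambda}=-\frac{\Psi'}{a^2}\Gamma,\qquad \frac{d\Gamma}{d\lambda}=-\frac{\Phi'}{b^2}U,\qquad \frac{\Phi'}{b^2}-\frac{\Psi'}{a^2}=\frac ZK>0 .$$

The last identity shows that both coefficients are regular at $N=0$, since one of them evidently is. We obtain the following form of the Raychaudhuri equation:

$$\frac{d(U\pm\Gamma)}{d\lambda}=\mp\frac ZK\,U\ne0\quad\text{wherever } U\pm\Gamma=0 .\tag{3.1}$$

Thus *every trapping horizon is a simple zero of a null expansion*, and none can be formed by the merger of two. Moreover, the vector $(U,\Gamma)$ crosses the diagonals of its plane in only one sense of rotation. This has two consequences.

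- **(H1)** As long as $U>0$, there is at most one trapping horizon, and beyond it $\Gamma<-U$.
- **(H2)** If $\Gamma<0$ throughout, there are at most two trapping horizons. The regions occur in the order past trapped, untrapped, future trapped.

**Similarity horizons.** Let $A_0<0$. On the first branch a similarity horizon has $Z=N$. By Eq. (2.6), $V$ crosses $1$ downward if $N>1$ and upward if $N<1$. A horizon at $N=1$ is a strict local minimum of $V$, because $(\ln V)''=-Z'>0$ there. Let $Z_*$ be the value of $Z$ at $N=1$.

- If $Z_*<1$, the first branch has no horizon.
- If $Z_*=1$, it has one degenerate horizon, and $V\ge1$ throughout.
- If $Z_*>1$, it has one horizon with $N>1$. It has one more in case (S) and no more in cases (K) and (C).

Cases (K) and (C) end with $V<1$, so they have $Z_*>1$. By Lemmas 4 and 7, $Z_*$ increases strictly with $A_0$ and equals $1$ at a unique value $\alpha_4<\alpha_3$.

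In case (K) the second branch starts from $V=0$ and ends with $|V|>1$. For case (B) this is shown in Sec. III C. At the first point where $|V|=1$, Eq. (2.6) gives $Z\ge1$. Equality would make that point a local minimum of $|V|$, so $Z>1$. Afterward $Z$ stays above $1$, since it decreases only where $Z>q$. Hence this branch has exactly one similarity horizon. It is crossed transversally, and on it

$$|N|=Z>1 .\tag{3.2}$$

**Boundaries.** Where $|V|\ne1$, the radial part of the metric is conformal to $\pm(d\theta^2-d\rho^2)$, with

$$d\theta=d\ln|t|-\frac{V^2\,d\ln|z|}{1-V^2},\qquad d\rho=\frac{V\,d\ln|z|}{1-V^2}.\tag{3.3}$$

An end at finite $\rho$ is timelike if $|V|<1$ and spacelike if $|V|>1$. An end at infinite $\rho$ consists of null pieces. Equation (2.11) also shows that future-directed outgoing rays move toward the Friedmann end wherever $a+b>0$.

At either blow-up in Lemma 5, Eq. (2.3) shows that $R/|t|\to0$, while $m/|t|$ has a finite nonzero limit with the sign of $1-\gamma x$. The curvature invariant $2Gm/R^3$ therefore diverges, so both are central curvature singularities.

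### B. Cosmological naked singularity

For $A_0>0$ the mass becomes negative when $x$ passes $1/\gamma$, and Eq. (2.15) shows that $V<1$ from then on. The same equation gives $V/(1-V^2)\le Cx/N$ for large $x$. This is integrable, because $(1/N)'=-(2x+1-n)/N$. The singularity is therefore timelike. Since $a+b>0$, it is visible from the Friedmann infinity.

Because $Z>1$, Eq. (2.6) allows exactly one similarity horizon. Because $U>0$ and the region of negative mass is untrapped, (H1) gives exactly one trapping horizon. The exact Friedmann solution, $A_0=0$, also has one horizon of each kind.

### C. Cosmological black hole

For $\alpha_1<A_0<0$ the second branch ends at a singularity of positive mass, where $2Gm/R\to\infty$. Near it, Eqs. (2.2) and (2.3) give

$$y^2(1-V^{-2})=nZ(1-\gamma x)-K+1-2x>Zy .\tag{3.4}$$

Hence $|V|>1$ and $|V|/(V^2-1)<y/|N|$. This is integrable, because $1/|N|$ decreases at the rate $D/|N|>2y/|N|$. The singularity is therefore spacelike.

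Here $a>0$, so $U<0$ near the singularity and the spheres there are future trapped. Also $\Gamma<0$ throughout, so by (H2) there are exactly two trapping horizons.

Outside the second similarity horizon $a+b>0$, and outgoing rays escape to the Friedmann infinity. Inside it the surfaces of constant $z$ are spacelike, and $|z|$ decreases along every future-directed causal curve until the singularity is reached. This similarity horizon is therefore a black hole event horizon. Its radius $R_{\rm BH}$ is proportional to $t$. As in Ref. [7], we measure it against the background Hubble radius at the same comoving time:

$$h=\frac{qR_{\rm BH}}t .$$

**Theorem 2.** *Let $h_{\max}$ be the supremum of $h$ over the black hole solutions. Every value in $(0,h_{\max})$ occurs, and*

$$h_-<h_{\max}\le h_+,\qquad h_+^2=\frac{q^{1+\beta}}{3(q-1)},\qquad h_-^2=\beta^\beta(1-\beta)^{1-\beta}\,h_+^2>\tfrac12h_+^2 .\tag{3.5}$$

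*Moreover, $h_{\max}\to1/\sqrt3$ as $\gamma\to0$, and*

$$h_{\max}=\frac{1+O(2-3\gamma)}{\sqrt{3(2-3\gamma)}}\qquad\text{as }\gamma\to\tfrac23 .\tag{3.6}$$

*Proof.* On the second branch put $J=KZ^{\beta-1}$. Then $(qR/t)^2=q^{1+\beta}/J$ and $\dot J=2yJ$. On the horizon, Eq. (2.2) gives

$$J=nQ+(1-2x)Z^{\beta-1},\qquad nQ=(n-2x)Z^\beta .\tag{3.7}$$

*Upper bound.* On the horizon $x<1$ and $Z>1$. Hence $J>(n-2)Z^\beta-Z^{\beta-1}>n-3$, which is $h<h_+$.

*Lower bound.* For $A_0=\alpha_1$, the function $J$ increases to the limit

$$J_\infty=(n-2)^{\beta-1}(n-1)(n-3)=q^{1+\beta}/h_-^2 .$$

So $qR/t>h_-$ on the second similarity horizon of that solution. This horizon is crossed transversally, so its radius is continuous on $[\alpha_1,0)$. Hence $h_{\max}>h_-$. The last inequality in Eq. (3.5) holds because $0<\beta<1/2$. Both bounds tend to $1/\sqrt3$ as $\gamma\to0$.

*Small black holes.* Let $A_0\to0^-$. By Lemma 7, $x$ vanishes at $|N|\le1/\chi_0$, and there $Q>kZ_0^\beta$. Afterward $d\ln Q/d\ln|N|\ge\gamma F(0)>0$. By Eq. (3.2), on the horizon $x<0$ and $Q>kZ_0^\beta\chi_0^{\gamma F(0)}\to\infty$. Equation (3.7) then gives $h\to0$. Continuity supplies all intermediate values.

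*The limit $\gamma\to2/3$.* At $N=0$ we have

$$J=(n-2)Z_0^\beta-Z_0^{\beta-1}+Z_0^{1+\beta}\chi_0^2,\tag{3.8}$$

which increases with $A_0$ on $[\alpha_2,0)$ by Lemma 4. The rate $d\ln J/d\ln|N|=2y/D$ increases with $y$. By Lemma 3(ii), every black hole solution therefore has a larger $J$ than the critical solution $A_0=\alpha_1$ at the same $|N|$. Together with Eq. (3.2) this gives

$$h_{\max}\le h_-e^{I},\qquad I=\int_{|N|\ge1}y\,\big|d\ln|z|\big|,$$

where the integral is taken along the critical solution.

Put $\epsilon=q-1$, and let $C,\kappa$ be positive constants independent of small $\epsilon$. At $\alpha_2$, Eq. (3.8) and $J>0$ give $Z_0>1/(n-2)$. By Lemma 4, the second branch of the critical solution therefore has $1/(n-2)<Z<n-2$. On it also $Q<Q_\infty=k(n-2)^\beta$, so $1-\gamma x<k(n-2)^{2\beta}$. Hence $y$, $E$ and $D$ are all $O(\epsilon)$.

For $|N|\ge1/2$ the function $\sigma$ is bounded below, and Eq. (2.5) gives $\dot E\le C\epsilon^2-\kappa E$. By Eq. (2.4), passing from $|N|=1/2$ to $|N|=1$ takes an interval of $\ln|z|$ of length at least $\kappa/\epsilon$. So $E=O(\epsilon^2)$ at $|N|=1$. At that point $1-\gamma x>k$ and $n-2-Z<E$, and therefore $\ln(Q_\infty/Q)=O(\epsilon^2)$.

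Finally, Eq. (2.4) gives $\dot Q/Q\ge\kappa\epsilon y$. Thus $I=O(\epsilon)$, and expanding $h_-$ gives Eq. (3.6). ∎

For $\gamma=1/3$ the bounds read $0.68<h_{\max}<0.88$, in agreement with the value $0.70$ reported in Ref. [7]. For $\gamma=3/5$ they give $h_{\max}>1.3$, so the black hole can be larger than the Hubble radius. Note that the background cosmological event horizon lies much farther out, at $q/(q-1)$ Hubble radii. The limit $1/\sqrt3$ is the radius of the Nariai black hole in units of the de Sitter radius.

### D. Friedmann-Kantowski-Sachs solution

For $A_0=\alpha_1$ the solution tends to $x=1$, $Z=n-2$ as $z\to0$ on the second branch, with $y$ and $E$ integrable. Hence $\mu t^2$, $qR/t$ and the logarithmic derivatives of the metric functions approach their Kantowski-Sachs values. In particular,

$$\frac{qR}t\to h_-,\qquad \frac{2Gm}R\to\frac{4(1-\gamma)^2}{(2-3\gamma)(2-\gamma)}>1 .\tag{3.9}$$

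This end has $|V|\to\infty$. It is different from the regular quasi-Kantowski-Sachs surface $N=0$, through which the solution has already passed.

Since $U>0$ throughout and the far end is trapped, (H1) shows that there is no trapping horizon. There are two similarity horizons and no black hole singularity. Since $\Gamma<0$ everywhere, there is no throat either. Each slice of constant $t$ narrows monotonically into an infinite expanding cylinder.

This solution replaces the degenerate black hole of Refs. [7,9]. By continuous dependence and (H1), the two trapping horizons of the black holes recede to $N=-\infty$ as $A_0$ decreases to $\alpha_1$. For $\gamma=1/3$ the second limit in Eq. (3.9) is $16/15$. Its closeness to $1$ may explain why the numerical solution appeared marginally trapped.

### E. Friedmann-quasi-Friedmann wormhole

For $\alpha_3<A_0<\alpha_1$ the second branch tends to the equilibrium $(x,Z,\sigma)=(q,q,1)$. Its eigenvalues are $3q-1$, $2(q-1)$ and $2(q-1)$, so the approach is exponential. Therefore $W/z^2$, $|S||z|^q$ and $\Gamma$ have finite nonzero limits. The far end is Friedmann up to a possible solid angle deficit.

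The function $\Gamma$ changes sign exactly once, from negative to positive. Each slice of constant $t$ thus has exactly one minimal sphere, which is a throat in the sense of Refs. [7,8]. Since $U>0$ throughout and $\Gamma>0$ beyond the throat, (H1) shows that the whole spacetime is past trapped. There are two similarity horizons.

Equation (2.8) is invariant under $(N,\chi)\to(-N,-\chi)$, so the solution at $\alpha_2$ is the reflection-symmetric wormhole found numerically in Ref. [7]. Conversely, suppose that the far end also has the form (2.7). Read from that end, the solution is a member of the family with data $(Z_0,-\chi_0)$. Strict monotonicity of $Z_0$ then forces $\chi_0=0$.

### F. Friedmann-constant-velocity solution

For $A_0=\alpha_3$ we have $V\to V_c$ and $S'/S\to-1/(1+V_c)$ as $z\to\infty$. This is the constant-velocity asymptote of Ref. [6]. For $\gamma=1/3$, Eq. (2.10) gives $V_c=(2+\sqrt{94})/15$.

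The solution has one throat, beyond which $R/t$ grows without bound. It has one similarity horizon, and by (H1) it is past trapped everywhere.

Reference [7] rejected this solution because it appeared to have a timelike infinity from which light could travel to the Friedmann infinity. That would be a traversable wormhole, which requires a violation of the null energy condition [12]. However, $V\to V_c\in(0,1)$ makes $\rho$ diverge in Eq. (3.3), so this end is null and not timelike. Furthermore, in a past trapped spacetime $R$ increases along every future-directed causal curve. No ray can therefore arrive from $R=\infty$, and there is no conflict with Ref. [12].

### G. Cosmological white hole

For $A_0<\alpha_3$ the first branch has one throat and ends at the quasi-static surface, where $a$ changes sign. On the second branch $x<0$, $a<0$ and $b>0$, so $U$ and $\Gamma$ are both positive. By (H1), the whole spacetime is past trapped.

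This branch ends at a singularity of positive mass, which is spacelike by Eq. (3.4). It lies in the past, because $|z|$ increases along the fluid flow when $a<0$.

On the second branch $U>\Gamma$ means $|V|>y/|x|>1$, so all similarity horizons lie on the first branch. By Sec. III A there are two for $\alpha_4<A_0<\alpha_3$, one degenerate horizon for $A_0=\alpha_4$, and none for $A_0<\alpha_4$.

## IV. Summary and discussion

Table I collects the classification, which we have proved for all $0<\gamma<2/3$.

**Table I.** Asymptotically Friedmann self-similar solutions with dark energy. F, QF, KS, QKS, QS and CV denote Friedmann, quasi-Friedmann, Kantowski-Sachs, quasi-Kantowski-Sachs, quasi-static and constant-velocity behavior. PMS and NMS denote singularities of positive and negative mass. SH and TH are the numbers of similarity and trapping horizons.

| $A_0$ | Spacetime | Asymptotes | SH | TH |
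|---|---|---|---|---|
| $A_0>0$ | Naked singularity | F-NMS | 1 | 1 |
| $0$ | Friedmann universe | F | 1 | 1 |
| $\alpha_1<A_0<0$ | Black hole | F-QKS-PMS | 2 | 2 |
| $\alpha_1$ | Cylindrical end | F-QKS-KS | 2 | 0 |
| $\alpha_3<A_0<\alpha_1$, $A_0\ne\alpha_2$ | Wormhole | F-QKS-QF | 2 | 0 |
| $\alpha_2$ | Symmetric wormhole | F-QKS-F | 2 | 0 |
| $\alpha_3$ | Wormhole with a null end | F-CV | 1 | 0 |
| $\alpha_4<A_0<\alpha_3$ | White hole | F-QS-PMS | 2 | 0 |
| $\alpha_4$ | White hole | F-QS-PMS | 1 (degenerate) | 0 |
| $A_0<\alpha_4$ | White hole | F-QS-PMS | 0 | 0 |

The table extends the numerical one of Ref. [7] from a single equation of state to the whole accelerating range. It supplies the missing row at $\alpha_3$ and corrects the row at $\alpha_1$.

In particular, self-similar black holes exist in every such universe, with any relative size below $h_{\max}$. The scale of the largest ones is set by the Kantowski-Sachs radius $h_-$ and not by the Hubble radius. The two scales are comparable for small $\gamma$, but their ratio diverges as the acceleration switches off.

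We have not obtained the $\alpha_i$ in closed form, and we have not shown that $h$ is monotonic in $A_0$. The solutions have been continued as far as possible in the similarity variable, and we make no claim about other extensions across their null boundaries. We have also not addressed stability, which is a delicate question for a fluid with $dp/d\mu<0$.
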